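# Gradient bounds for parabolic Uhlenbeck systems under an exterior Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak solutions of parabolic systems of $p$-Laplace type have bounded gradient up to the lateral boundary in Lipschitz domains with a uniform exterior $C^{1,\mathrm{Dini}}$ condition. This class contains all convex, semiconvex and $C^{1,\mathrm{Dini}}$ domains. The Dirichlet data may be nonzero, the source lies in the endpoint space $L^{n+2,1}$, and every $p>1$ is allowed, with the solution assumed bounded if $p\le 2n/(n+2)$.

## 1. Introduction

Let $n\ge2$, $N\ge1$ and $p>1$. We study $\mathbb R^N$-valued solutions of
$$\partial_tu-\operatorname{div}\mathcal A(Du)=b,\qquad \mathcal A(\xi)=a(|\xi|)\xi. \tag{1.1}$$
Here $a\in C^1(0,\infty)$, $sa(s)\to0$ as $s\downarrow0$, and for some $\mu\in[0,1]$ and $0<m_1\le m_2$,
$$m_1(\mu^2+s^2)^{\frac{p-2}2}\le (sa(s))'\le m_2(\mu^2+s^2)^{\frac{p-2}2}. \tag{1.2}$$

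### Known results

Bögelein, Duzaar, Liao and Scheven [BDLS] proved a local gradient bound at the lateral boundary under (1.2) and four hypotheses:

- the domain is convex;
- the Dirichlet data vanish;
- $b\in L^\sigma$ with $\sigma>n+2$;
- $p>2n/(n+2)$.

Strunk [St] treated $(p,q)$-growth in convex $C^2$ domains, again with zero data and $\sigma>n+2$. In $C^{1,\beta}$ domains, Chen and DiBenedetto [CD] treated zero data. Bögelein [Bo] treated nonzero data with Hölder continuous gradient there, for $p\ge2$ and $b=0$. In the interior, Kuusi and Mingione [KM] showed that $b\in L^{n+2,1}$ suffices.

For elliptic systems with zero data and $b\in L^{n,1}$, Cianchi and Maz'ya [CM] covered convex and $W^2L^{n-1,1}$ domains, and De Filippis and Piccinini [DP] gave local estimates in convex domains. Foss [Fo] allowed nonzero data in $C^{1,\beta}$ domains. For scalar equations, the exterior $C^{1,\mathrm{Dini}}$ condition is the classical hypothesis for boundary Lipschitz estimates (see [Sa]). The proofs there use the comparison principle, which is unavailable for (1.1).

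### The result

Write $x=(x',x_n)$ and let $B'_r$ denote a ball in $\mathbb R^{n-1}$. Let $f:B'_{2\rho}\to\mathbb R$ be Lipschitz and let $\omega\ge0$ be nondecreasing. Assume that, for a.e. $x'$ and all $\bar x'$,
$$|Df|\le L,\qquad f(\bar x')\ge f(x')+Df(x')\cdot(\bar x'-x')-|\bar x'-x'|\,\omega(|\bar x'-x'|). \tag{1.3}$$
Convex domains correspond to $\omega=0$. Put
$$\mathcal C_r=\{(x,t):|x'|<r,\ 0<x_n-f(x')<r,\ -r^2<t<0\}.$$

Let $g$ be bounded on $\mathcal C_{2\rho}$. Let $\omega_g(s)$ be the supremum of $|Dg(x,t)-Dg(\bar x,\bar t)|$ over $|x-\bar x|\le s$ and $|t-\bar t|\le s^2$. We assume
$$[Dg]:=\sup|Dg|+\int_0^\rho\omega_g(s)\frac{ds}s<\infty,\qquad |b|+|\partial_tg|\le b_1(x,t)+b_2(x),$$
where $b_1\in L^{n+2,1}(\mathbb R^{n+1})$, $b_2\in L^{n,1}(\mathbb R^n)$, and $b_2=0$ if $n=2$. Set
$$\mathcal H=1+[Dg]+\|b_1\|_{L^{n+2,1}}^{\frac{n+2}{(n+1)p-n}}+\|b_2\|_{L^{n,1}}^{\frac1{p-1}}.$$
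We use the averaged norms $\|F\|_{q,Q}=(|Q|^{-1}\int_Q|F|^q)^{1/q}$ and write $\|F\|_Q=\|F\|_{2,Q}$.

**Theorem 1.1.** *There are $\varepsilon_*,C>0$, depending only on $n,N,p,m_1,m_2,L$, with the following property. Suppose $\int_0^\rho\omega(s)\,ds/s\le\varepsilon_*$. Let $u\in C_tL^2_x\cap L^p_tW^{1,p}_x$ be a weak solution of (1.1) in $\mathcal C_{2\rho}$ with trace $g$ on $\{x_n=f(x')\}$.*

*(a) If $p>\frac{2n}{n+2}$, then with $\gamma=\min\{2,\frac{p(n+2)-2n}2\}$,*
$$\sup_{\mathcal C_{\rho/2}}|Du|\le C\mathcal H+C\|Du\|_{p,\mathcal C_\rho}^{p/\gamma}.$$

*(b) If $1<p\le\frac{2n}{n+2}$, $u$ is bounded, and $\frac{n(2-p)}p<q<n$, then with $\gamma=\frac{pq-n(2-p)}2$ and $C$ depending also on $q$,*
$$\sup_{\mathcal C_{\rho/2}}|Du|\le C\mathcal H+C\|(u-g)/\rho\|_{q,\mathcal C_\rho}^{q/\gamma}.$$

*The same estimates, with $g=0$, hold on interior cylinders.*

If $\int_0^1\omega(s)\,ds/s<\infty$, the smallness condition holds for all small $\rho$. A covering argument then gives $Du\in L^\infty(\Omega\times(\tau,T))$ for $\tau>0$, whenever $\Omega$ is bounded and $\partial\Omega$ is covered by such charts.

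**What is new.** All four hypotheses of [BDLS] are relaxed at once, with no additional assumption on $a$. Stationary solutions are included, with $b\in L^{n,1}$ for $n\ge3$. To my knowledge, the exterior Dini condition and nonzero data on nonsmooth convex domains are both new even for the elliptic $p$-Laplace system. We do not treat the more general operators of [Bo, DP, St], the weaker time regularity of $g$ in [Bo], or the $W^2L^{n-1,1}$ domains of [CM].

The quantitative estimate of [BDLS] follows from (a) by covering. Indeed, a lower density bound for a convex set provides charts with controlled $L$. Moreover $(n+1)p-n\ge\gamma$, and $\|b\|_{L^{n+2,1}}\le C\rho^{1-(n+2)/\sigma}\|b\|_{L^\sigma}$ on cylinders of radius $\rho$.

**Sharpness.** Both examples have $p=2$.

- Let $R=(|x|^4+t^2)^{1/4}$. Near the origin, $u=x_n\log\log(1/R)$ satisfies $|\partial_tu-\Delta u|\le C/(R\log(1/R))$. This lies in $L^{n+2,q}$ for every $q>1$, but $Du$ is unbounded.
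- The harmonic function $\operatorname{Re}(z\log(1/z))$ has unbounded gradient at $0\in\mathbb C$. Near $0$, its positivity set is a $C^1$ domain satisfying (1.3) with the non-Dini modulus $\omega(s)=C/\log(1/s)$.

### Method

At each scale we compare $u$ with a solution having zero data in a smooth convex domain. We track a level $M$ that $|Du|$ exceeds only slightly in the mean. The comparison error is a small multiple of a flatness excess $E$, which is not known to be summable over scales. The key fact is Lemma 3.2: any failure of $E$ to decay is paid for *linearly* by a decrease of $M$. Hence $M+cE$ is almost monotone.

Several ingredients are borrowed.

- The sign of the boundary term in Lemma 3.1 is the mechanism of [CM, BL, BDLS].
- Iteration over levels goes back to Kilpeläinen and Malý [KiM]. See [KM, DM] for gradient versions.
- Intrinsic scaling, and the alternative between a drop of the supremum and excess decay, are due to DiBenedetto and Friedman (see [DB]).
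- A nonlinear model system of the kind in Step 4 of Lemma 3.2 is used by Ok [Ok] in the interior elliptic case.

## 2. Conventions and tools

**Coefficients.** Integrating (1.2) gives $a(s)\simeq(\mu^2+s^2)^{(p-2)/2}$. Thus, for some $\nu=\nu(p,m_1,m_2)\in(0,1)$,
$$\nu\le1+\sigma_a(s)\le\nu^{-1},\qquad \sigma_a(s):=sa'(s)/a(s). \tag{2.1}$$
Call a positive function $a$ *regular* if it satisfies (2.1) and $\sigma_a\in C_c^\infty(0,\infty)$. Call it *normalized* if, in addition, $a(1)=1$ and $\sigma_a=0$ on $[7,\infty)$.

For regular $a$, the field $\mathcal A$ is Lipschitz and strongly monotone. Solutions are then understood in $C_tL_x^2\cap L^2_tW_x^{1,2}$, and Cauchy–Dirichlet problems are uniquely solvable.

**In Sections 3–5, $a$ is normalized, and constants $c,C$ depend only on $n,N,\nu,L$ unless indicated.**

The eigenvalues of the symmetric matrix $D\mathcal A(\xi)$ lie in $a(|\xi|)[\nu,1/\nu]$. For normalized $a$ we have $c\min\{1,s^{1/\nu-1}\}\le a(s)\le C\max\{1,s^{\nu-1}\}$. Integrating $D\mathcal A$ along a segment therefore gives
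$$\mathcal A(\eta)-\mathcal A(\xi)=\mathbb A\,(\eta-\xi),\quad c(t)I\le\mathbb A\le C(t)I,\qquad\text{if }\max\{|\xi|,|\eta|\}\ge t>0, \tag{2.2}$$
with $\mathbb A=\mathbb A(\xi,\eta)$ symmetric. Also $|a'|\le C(t)$ on $[t,\infty)$.

**Flattening.** We use the volume-preserving coordinates $y=(x',x_n-f(x'))$. In them the $x$-gradient is
$$D_fu=Du-\partial_nu\otimes(Df,0).$$
For $\zeta\in\mathbb R^N$ we have $D_f(\zeta y_n)=\zeta\otimes\mathbf n_f$, where $\mathbf n_f=(-Df,1)$. Also $\int D_f\varphi\,dy=0$ for $\varphi\in W^{1,2}_0$.

For $P=(y,t)$ let
$$Q_r(P)=B'_r(y')\times(y_n-r,y_n+r)\times(t-r^2,t),\qquad Q_r^+(P)=Q_r(P)\cap\{y_n>0\}.$$
We omit $P=0$. Put $U=D_fu$, $G=D_fg$, $w=u-g$ and $B=b-\partial_tg$. Then $w=0$ on $\{y_n=0\}$, $U=D_fw+G$, and for all test functions $\varphi$,
$$\iint\big(-w\cdot\partial_t\varphi+\mathcal A(U):D_f\varphi\big)=\iint B\cdot\varphi. \tag{2.3}$$
An *$h$-solution* is a weak solution of (1.1) with $b=0$, written in the coordinates that flatten the graph of $h$.

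**Quoted results.**

**(T1)** For regular $a$, solutions with $b=0$ are smooth in the interior and up to any smooth part of the lateral boundary on which they vanish. See [DB, Chs. IX–X] and [BDLS, App. B].

**(T2)** Consider a scalar uniformly parabolic equation $\partial_tW=\operatorname{div}(\mathbf mDW)$ with bounded measurable coefficients in $Q_1$ [Mo, Tr]. Solutions satisfy interior Hölder estimates. Nonnegative subsolutions satisfy $\sup_{Q_{1/2}}W\le C\|W\|_{1,Q_1}$. For $0<\theta<1/4$, nonnegative supersolutions satisfy the weak Harnack inequality
$$\iint_{Q_{1/2}\cap\{t<-2\theta^2\}}W\le C_\theta\inf_{Q_\theta}W.$$

**(T3)** Let $\partial_tz=\operatorname{div}(\mathbb ADz+F)+B$ in $Q_r^+$ be a uniformly parabolic linear system with bounded measurable coefficients, and let $z=0$ on $\{y_n=0\}$. For some $s_0\in(2,5/2]$ depending on the dimensions and the ellipticity,
$$\|Dz\|_{s_0,Q^+_{r/2}}\le C\big(\|Dz\|_{Q_r^+}+\|F\|_{L^\infty}+r\|B\|_{5/2,Q_r^+}\big).$$
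This is the Meyers-type estimate [GS], applied after odd reflection.

**Lemma 2.1.** *Let $|F|\le b_1+b_2$, let $r_k=\theta^kr_0$ with $0<\theta<1$, and let $P\in\{y_n\ge0\}$. Then*
$$\sum_kr_k\|F\|_{5/2,Q^+_{r_k}(P)}\le C_\theta\big(\|b_1\|_{L^{n+2,1}}+\|b_2\|_{L^{n,1}}\big).$$

*Proof.* Let $b_1^*$ be the decreasing rearrangement. Since $L^{5/2,1}\subset L^{5/2}$,
$$\|b_1\|_{5/2,Q}\le C|Q|^{-2/5}\int_0^{|Q|}b_1^*(s)s^{-3/5}\,ds.$$
Moreover, the sum of $r_k|Q^+_{r_k}(P)|^{-2/5}$ over those $k$ with $|Q^+_{r_k}(P)|\ge s$ is at most $C_\theta s^{1/(n+2)-2/5}$. This proves the claim for $b_1$. The same argument in $\mathbb R^n$ applies to $b_2$, since then $n>5/2$. ∎

## 3. The convex reference problem

**Lemma 3.1.** *Let $|Dh|\le L+1$. Let $v$ be an $h$-solution in $Q_r^+(P)$ and put $V=D_hv$. Assume that one of the following holds:*

- *$Q_r^+(P)=Q_r(P)$;*
- *$P\in\{y_n=0\}$, $h$ is smooth and convex, and $v=0$ on $\{y_n=0\}$.*

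*Then $W=\max\{|V|^2,1/4\}$, evenly reflected in the second case, is a subsolution in $Q_r(P)$ of an equation as in (T2), with controlled ellipticity. For every $M\ge1$,*
$$\sup_{Q^+_{r/2}(P)}|V|\le M+C\|(|V|-M)_+\|_{Q_r^+(P)}. \tag{3.1}$$

*Proof.* Work in the $x$-coordinates, where $v$ is smooth by (T1). Let $Z=|Dv|^2$. Differentiating the system and multiplying by $Dv$ gives
$$\partial_tZ\le\operatorname{div}(\mathbf mDZ),\qquad \mathbf m=a(|Dv|)\Big(I+\sigma_a(|Dv|)\frac{Dv^TDv}{|Dv|^2}\Big).$$

On the boundary, let $\mathbf e$ be the outer unit normal and let $H\ge0$ be the sum of the principal curvatures. There we have $Dv=v_{\mathbf e}\otimes\mathbf e$, $\partial_tv=0$ and $\Delta v=v_{\mathbf{ee}}+Hv_{\mathbf e}$. Multiplying the system by $2v_{\mathbf e}$ gives
$$\mathbf mDZ\cdot\mathbf e=a(1+\sigma_a)\,\partial_{\mathbf e}Z=-2aHZ\le0.$$

Hence $\iint(\varphi\,\partial_tZ+\mathbf mDZ\cdot D\varphi)\le0$ for test functions $\varphi\ge0$ that need not vanish on the graph of $h$. The same inequality follows for convex nondecreasing functions of $Z$, and so for $W$.

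The matrix $\mathbf m$ is uniformly elliptic on $\{Z>1/4\}$. Elsewhere $DW=0$ a.e., so we may replace $\mathbf m$ by $I$ there. Flattening and reflecting proves the first claim.

Let $X=\|(|V|-M)_+\|_{Q_r^+(P)}$. Applying (T2) to $(W-M^2)_+$ gives, on $Q^+_{r/2}(P)$ and with $C\ge1$,
$$|V|^2\le M^2+C(2MX+X^2)\le(M+CX)^2.$$
This is (3.1). ∎

**Lemma 3.2 (the drop of the supremum controls flatness).** *For each $\tau\in(0,1)$ there are $\theta\in(0,1/4)$ and $C_\tau$ with the following property. Let $v$ be as in the second case of Lemma 3.1 on $Q_1^+$, and suppose $|V|\le M$ with $M\in[1,3]$. Put $\mathbf n=(-Dh(0),1)$ and*
$$\mathcal E(r,\zeta)=\|V-\zeta\otimes\mathbf n\|_{Q_r^+}+\sup_{B_r'}|Dh-Dh(0)|,\qquad d=M-\sup_{Q_\theta^+}|V|.$$
*Let $E=\inf_\zeta\mathcal E(1,\zeta)$. Then there is $\zeta'$ with $\frac12\le|\zeta'\otimes\mathbf n|\le4$ and*
$$\mathcal E(\theta,\zeta')\le\tau E+C_\tau d.$$

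*Proof.* Assume $h(0)=0$. We first choose $\theta$ small and then $d_0>0$ small. If $d\ge d_0$, the claim is trivial because $\mathcal E(\theta,\zeta')\le C$. So let $d<d_0$. In this proof, $o(1)$ tends to zero as $d_0\to0$ with $\theta$ fixed, uniformly in $a,h,v,M$.

Let $Q^-=Q^+_{1/2}\cap\{t<-2\theta^2\}$. The supersolution $Y=M^2-W\ge0$ satisfies $\inf_{Q_\theta}Y\le6d$ and $M-|V|\le4Y$. Also $|\mathcal A(V)-a(M)V|\le C(M-|V|)$. By (T2),
$$\iint_{Q^-}\big(M-|V|+|\mathcal A(V)-a(M)V|\big)\le C_\theta d. \tag{3.2}$$

*Step 1: qualitative flatness.* We claim that there is $\bar\zeta$ with $|\bar\zeta\otimes\mathbf n|=M$ and
$$\|V-\bar\zeta\otimes\mathbf n\|_{L^2(Q^-)}+\sup_{B'_{1/4}}|Dh-Dh(0)|=o(1). \tag{3.3}$$

Take any sequence of such problems with $d_j\to0$, and use the $x$-coordinates. Along a subsequence, $h_j\to h$ uniformly, $M_j\to M$ and $a_j(M_j)\to\alpha>0$. By (3.2) and boundedness,
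$$\partial_tv_j-\alpha\Delta v_j=\operatorname{div}R_j,\qquad R_j\to0\text{ in }L^2,$$
on the sets corresponding to $Q^-$.

By the Aubin–Lions lemma, a further subsequence converges locally in $L^2$ to a solution of $\partial_tv=\alpha\Delta v$. Caccioppoli's inequality for $v_j-v$ gives $Dv_j\to Dv$ locally in $L^2$. Thus $|Dv|\equiv M$, and
$$0=(\partial_t-\alpha\Delta)|Dv|^2=-2\alpha|D^2v|^2.$$
So $v$ is affine, nonconstant and independent of $t$.

Since $|v_j|\le3(x_n-h_j)$, the limit $v$ vanishes on the graph of $h$. Hence $h$ is affine on $B'_{1/2}$ and $Dv=\bar\zeta\otimes(-Dh,1)$. Convexity gives $Dh_j\to Dh$ uniformly on $B'_{1/4}$. Since the gradients are bounded, (3.3) follows.

*Step 2: choice of slopes and rotation.* Let $\zeta_-$ and $\zeta_*$ minimize the $L^2$ norm of $V-\zeta\otimes\mathbf n$ on $Q^-$ and on $Q^+_{1/2}$, respectively. Denote the minima by $E_-$ and $E_*$. By (3.3), and since $|Q^+_{1/2}\setminus Q^-|\le C\theta^2$,
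$$E_-+E_*\le CE,\qquad E_-+|\zeta_--\bar\zeta|=o(1),\qquad E_*+|\zeta_*-\bar\zeta|\le C\theta+o(1). \tag{3.4}$$

Rotate the $x$-coordinates so that $\mathbf n/|\mathbf n|$ becomes $e_n$. By (3.3), there is $r_1=r_1(L)>0$ such that the boundary near $0$ is the graph of a smooth convex function $\tilde h$ on $B'_{4r_1}$, with
$$\tilde h(0)=0,\qquad D\tilde h(0)=0,\qquad \sup|D\tilde h|=o(1).$$
Let $\tilde Q_r^+$ denote the cylinders associated with $\tilde h$. As subsets of space-time, $\tilde Q^+_{4r_1}\subset Q^+_{1/4}$, and $Q^+_{r/C_0}\subset\tilde Q_r^+$ for $r\le r_1$, with $C_0=C_0(L)$. We require $2\theta^2\le r_1^2$.

*Step 3: a linear bound for the curvature.* Let $\xi=\zeta_-\otimes\mathbf n$ and $e=\zeta_-/|\zeta_-|$. Then $|\xi|\ge1/2$, and $|V-\xi|^2\ge2|\xi|\,(|V|-\xi:V/|\xi|)$. In the rotated coordinates this gives
$$0\le M-\partial_n(e\cdot v)\le M-|V|+|V-\xi|^2.$$
Integrate from the boundary in the direction $e_n$ and use (3.2):
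$$\iint_{\tilde Q^+_{4r_1}\cap\{t<-r_1^2\}}\big|e\cdot v-M(x_n-\tilde h(x'))\big|\le C_\theta d+CE_-^2. \tag{3.5}$$

Fix a nonzero test function $\varphi=\varphi_1(x')\varphi_2(x_n)\varphi_3(t)$ with nonnegative factors supported in $B'_{4r_1}$, $(r_1,2r_1)$ and $(-4r_1^2,-r_1^2)$, and with $\varphi_1=1$ on $B'_{3r_1}$. The system and (3.2) give
$$\Big|\iint e\cdot v\,\big(\partial_t\varphi+a(M)\Delta\varphi\big)\Big|\le C_\theta d.$$
Use (3.5) to replace $e\cdot v$ by $M(x_n-\tilde h)$, and integrate by parts. Since $\Delta\tilde h\ge0$, we obtain
$$\int_{B'_{3r_1}}\Delta\tilde h\le C_\theta d+CE_-^2.$$

Convexity gives $0\le\tilde h\le x'\cdot D\tilde h$. Using convexity, subharmonicity and the divergence theorem in turn,
$$\beta:=\sup_{B'_{r_1}}|D\tilde h|\le C\sup_{B'_{2r_1}}\tilde h\le C\int_{\partial B'_{3r_1}}\tilde h\le C\int_{B'_{3r_1}}\Delta\tilde h.$$
By (3.4), it follows that
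$$\beta\le C_\theta d+o(1)E. \tag{3.6}$$
We also know that $\beta=o(1)$.

*Step 4: excess decay.* We claim that there are $\vartheta,\delta_0\in(0,1/4)$, independent of $\theta$, with the following property. Suppose $r\le r_1$, $\frac12\le|\zeta|\le4$ and
$$X:=\|V-\zeta\otimes e_n\|_{\tilde Q_r^+}+\beta\le\delta_0.$$
Then there is $\hat\zeta$ with
$$|\hat\zeta-\zeta|\le CX,\qquad \|V-\hat\zeta\otimes e_n\|_{\tilde Q^+_{\vartheta r}}\le\tfrac12X+C\beta. \tag{3.7}$$

Flatten $\tilde h$, and rotate $\mathbb R^N$ so that $\zeta=|\zeta|e_1$. Put $\xi=\zeta\otimes e_n$. For $|s|\le|\zeta|/2$ let
$$F(s)=(|\zeta|+s)\,a(|\zeta|+s)-|\zeta|\,a(|\zeta|),$$
and extend $F$ continuously to $\mathbb R$ with slope $1$. Then $c\le F'\le C$. Define $\mathcal B(\eta)^1_n=F(\eta^1_n)$, and $\mathcal B(\eta)^i_j=a(|\zeta|)\eta^i_j$ for all other entries. Then
$$|\mathcal A(\xi+\eta)-\mathcal A(\xi)-\mathcal B(\eta)|\le C|\eta|^2.$$
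For $|\eta|\le|\zeta|/2$, this follows from $|\xi+\eta|=|\zeta|+\eta_n^1+O(|\eta|^2)$ and the bound on $a'$. For larger $\eta$, it follows from (2.2).

The function $z=v-\zeta y_n$ has bounded gradient, and $V-\xi=Dz+O(\beta)$. Hence, with $\mathbb A$ from (2.2),
$$\partial_tz=\operatorname{div}\big(\mathbb ADz+O(\beta)\big)=\operatorname{div}\big(\mathcal B(Dz)+O(\beta+|Dz|^2)\big).$$
By (T3), $\|Dz\|_{s_0,\tilde Q^+_{r/2}}\le CX$.

Let $\bar z$ solve $\partial_t\bar z=\operatorname{div}\mathcal B(D\bar z)$ in $\tilde Q^+_{r/2}$, with $\bar z=z$ on the parabolic boundary. Since $|Dz|^2\le C|Dz|^{s_0/2}$, the energy estimate gives
$$\|Dz-D\bar z\|_{\tilde Q^+_{r/2}}\le C(\beta+X^{s_0/2}).$$

The system for $\bar z$ consists of decoupled scalar uniformly parabolic equations, and it is preserved by odd reflection in $y_n$. Applying (T2) to difference quotients shows that $D\bar z$ is bounded and $\alpha$-Hölder on $\tilde Q^+_{r/4}$ for some $\alpha>0$, with scale-invariant norm at most $CX$. Its value at the vertex has the form $(\hat\zeta-\zeta)\otimes e_n$. Therefore
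$$\|V-\hat\zeta\otimes e_n\|_{\tilde Q^+_{\vartheta r}}\le C\vartheta^\alpha X+C_\vartheta(\beta+X^{s_0/2}).$$
Choosing $\vartheta$ and then $\delta_0$ proves (3.7).

*Step 5: conclusion.* Let $k=k(\theta)$ be the largest integer with $\vartheta^kr_1\ge C_0\theta$. Apply (3.7) $k$ times, starting from the radius $r_1$ and the slope $|\mathbf n|\zeta_*$.

After $j\le k$ steps, the excess is at most $C2^{-j}E_*+C\beta$, and the slope has changed by at most $C(E_*+j\beta)$. By (3.4) and $\beta=o(1)$, the hypotheses of Step 4 persist if $\theta$ and then $d_0$ are small.

Now $Q_\theta^+\subset\tilde Q^+_{\vartheta^kr_1}$ with comparable measure, and $\sup_{B'_\theta}|Dh-Dh(0)|\le C\beta$. Write the final slope as $|\mathbf n|\zeta'$. By (3.4) and (3.6),
$$\mathcal E(\theta,\zeta')\le C2^{-k(\theta)}E+C\beta\le\big(C2^{-k(\theta)}+o(1)\big)E+C_\theta d.$$
Since $k(\theta)\to\infty$ as $\theta\to0$, the lemma follows. ∎

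## 4. One step at the boundary

**Lemma 4.1 (convex approximation).** *Let $f$ satisfy (1.3) on $B_1'$. Suppose $\sup|f-\ell|\le E$ for an affine function $\ell$, and $\omega(1)\le\varepsilon E$ with $\varepsilon\le1/64$. Then there is a smooth convex $h$ on $B'_{1/2}$ such that, on this ball,*
$$|Dh|\le L+C\sqrt\varepsilon E,\qquad |Df-Dh(0)|+|Dh-Dh(0)|\le CE,$$
$$\sup|f-h|+\int|Df-Dh|\le C\sqrt\varepsilon E.$$

*Proof.* Write $\omega=\omega(1)$. Using (1.3) with increments of length $1/4$ gives $|Df-D\ell|\le CE$ on $B'_{3/4}$. Let $\delta=\sqrt\varepsilon$ and $f_\delta=f*\varrho_\delta$, where $\varrho_\delta$ is a radially nonincreasing mollifier supported in $B'_\delta$. On $B'_{1/2}$ we have $|f_\delta-f|\le C\delta E$ and $|Df_\delta-D\ell|\le CE$.

For a unit vector $e$, let $z^*=z-2(z\cdot e)e$. Then
$$\partial_{ee}f_\delta(x)=\int_{z\cdot e<0}\big[\partial_ef(x-z)-\partial_ef(x-z^*)\big]\,\partial_e\varrho_\delta(z)\,dz\ge-C\omega/\delta.$$
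Indeed, $\partial_e\varrho_\delta\ge0$ on this half-space, and two applications of (1.3) bound the bracket below by $-2\omega$. Thus $h=f_\delta+C\delta E|x|^2$ is convex.

It remains to estimate $Df_\delta-Df$. For $|z|\le\delta$, the function
$$T(x,z)=f(x+z)-f(x)-Df(x)\cdot z+\omega|z|$$
is nonnegative. Take a cutoff $\chi\ge0$ supported in $B'_{3/4}$ and equal to $1$ on $B'_{1/2}$. Replace $f$ by $f-\ell$, and move the translation and the derivative onto $\chi$. This gives $\int\chi\,T(\cdot,z)\le C(E\delta^2+\omega\delta)$. Finally,
$$Df_\delta(x)-Df(x)=\int\big(T(x,-z)-\omega|z|\big)D\varrho_\delta(z)\,dz.$$
Hence $\int\chi|Df_\delta-Df|\le C(E\delta+\omega)\le C\sqrt\varepsilon E$. ∎

Let $w$ satisfy (2.3) and vanish on $\{y_n=0\}$. Put $c_0=1/(4L+8)$. Call a pair $(M,E)$ *$\kappa$-admissible at radius $r$* if
$$\|(|U|-M)_+\|_{Q_r^+}\le\kappa E,$$
and there are an affine function $\ell$ and a vector $\zeta$ with $c_0\le|\zeta|\le5$ such that
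$$\|Dw-\zeta\otimes e_n\|_{Q_r^+}+r^{-1}\sup_{B'_r}|f-\ell|\le E.$$
We measure the data by
$$\mathsf D(r)=\omega(r)+\operatorname*{osc}_{Q_r^+}G+r\|B\|_{5/2,Q_r^+}.$$

**Lemma 4.2.** *There are $\theta\in(0,1/4)$ and $C_*\ge1$ such that for each $\kappa\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $(M,E)$ be $\kappa$-admissible at radius $r$, and suppose*
$$1\le M\le2,\qquad 0<C_*\kappa E\le1,\qquad |G|\le\varepsilon,\qquad \mathsf D(r)\le\varepsilon E.$$
*Then there is $d\in[0,3]$ such that $(M',E')$ is $\kappa$-admissible at radius $\theta r$ whenever*
$$M'\ge M+C_*\kappa E-d,\qquad E'\ge\tfrac12E+C_*d.$$

*Proof.* Rescale so that $r=1$. In this proof, $o(1)$ tends to zero as $\varepsilon\to0$ with $\kappa$ fixed. The constants $C$ do not depend on $\kappa$ or $\varepsilon$. Unlabelled norms are averaged $L^2$ norms on $Q:=Q^+_{1/4}$.

Take $h$ from Lemma 4.1. Since $E\le1/\kappa$, we have $|Dh|\le L+1$ for small $\varepsilon$. By interpolation,
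$$\|Df-Dh\|=o(1)E,\qquad \|Df-Dh\|_{q,Q}=o(1)\quad\text{for each }q<\infty. \tag{4.1}$$

*Step 1: higher integrability.* Let $G_0$ be a value of $G$ in $Q_1^+$. Set
$$\mathbf n=(-Dh(0),1),\qquad \xi=\zeta\otimes\mathbf n+G_0,\qquad z=w-\zeta y_n.$$
Then $c_0/2\le|\xi|\le C$. On $Q^+_{1/2}$,
$$\eta:=U-\xi=D_fz+\zeta\otimes(\mathbf n_f-\mathbf n)+G-G_0=D_fz+O(E).$$
In (2.3) we may replace $w$ by $z$, and $\mathcal A(U)$ by $\mathcal A(U)-\mathcal A(\xi)=\mathbb A\eta$. So (2.2) and (T3) give
$$\|Dz\|_{s_0,Q}+\|\eta\|_{s_0,Q}\le CE.$$
By Hölder's inequality and (4.1),
$$\big\|\,|Df-Dh|\,(1+|Dz|+|\eta|)\big\|=o(1)E. \tag{4.2}$$

*Step 2: removing the boundary data.* Let $\zeta_0=\zeta|\xi|/|\zeta\otimes\mathbf n|$ and $\xi_0=\zeta_0\otimes\mathbf n$. Then
$$|\zeta_0-\zeta|\le\varepsilon,\qquad |\xi_0|=|\xi|,\qquad |\xi_0-\xi|\le2\varepsilon.$$
Choose a rotation $R$ of $\mathbb R^{Nn}$ with $R\xi=\xi_0$ and $|R-I|\le C\varepsilon$. The Uhlenbeck structure gives $\mathcal A\circ R=R\circ\mathcal A$. Put
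$$\tilde U=RU=\xi_0+R\eta,\qquad w_0=z+\zeta_0y_n,\qquad U_0=D_hw_0.$$
A direct computation gives
$$U_0-\xi_0-\eta=(D_h-D_f)z+\zeta\otimes(\mathbf n_h-\mathbf n_f)+(\zeta_0-\zeta)\otimes(\mathbf n_h-\mathbf n)-(G-G_0).$$
Hence, by (4.2),
$$\|U_0-\tilde U\|=o(1)E,\qquad \|U_0-\xi_0\|\le CE. \tag{4.3}$$

*Step 3: comparison.* Let $v$ be the $h$-solution in $Q$ with $v=w_0$ on the parabolic boundary. It vanishes on $\{y_n=0\}$. Put $V=D_hv$ and $\varphi=w_0-v$, so that $D_h\varphi=U_0-V$. Testing the difference of the two systems with $\varphi$ gives
$$\iint_Q(\mathcal A(U)-\mathcal A(\xi)):D_f\varphi-\iint_Q(\mathcal A(V)-\mathcal A(\xi_0)):D_h\varphi\le\iint_QB\cdot\varphi. \tag{4.4}$$
Write $D_h\varphi=(U_0-\xi_0)-(V-\xi_0)$. Then (2.2), (4.3) and Poincaré's inequality give $\|V-\xi_0\|^2\le CE(E+\|V-\xi_0\|)$. Consequently,
$$\|V-\xi_0\|+\|D\varphi\|+\|\mathcal A(\tilde U)-\mathcal A(V)\|\le CE. \tag{4.5}$$

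The right side of (4.4) is therefore $o(1)E^2$. On the left, we make three replacements.

1. Replace $D_f\varphi$ by $D_h\varphi$.
2. Replace $\mathcal A(U)-\mathcal A(\xi)$ by its image under $R$, which is $\mathcal A(\tilde U)-\mathcal A(\xi_0)$.
3. Combine the two integrals and replace $U_0-V$ by $\tilde U-V$.

Each costs $o(1)E^2$, by (4.2), (4.3) and (4.5). We obtain
$$\iint_Q(\mathcal A(\tilde U)-\mathcal A(V)):(\tilde U-V)\le o(1)E^2.$$

The integrand is nonnegative. Fix $0<t<c_0/4$. Where $\max\{|\tilde U|,|V|\}\ge t$, it is at least $c(t)|\tilde U-V|^2$. Elsewhere $|\eta|\ge c_0/4$, so $|\tilde U-V|\le Ct|\eta|$. Hence
$$\|\tilde U-V\|^2\le\big(o(1)/c(t)+Ct^2\big)E^2.$$
Since $t$ is arbitrary and $|\tilde U|=|U|$, this and (4.3) give
$$\big\||U|-|V|\big\|+\|Dw_0-Dv\|=o(1)E. \tag{4.6}$$

*Step 4: conclusion.* By (3.1) and (4.6), for small $\varepsilon$,
$$\sup_{Q^+_{1/8}}|V|\le M_1:=M+C_1\kappa E.$$
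We take $C_*\ge C_1$, so that $M_1\in[1,3]$.

Apply Lemma 3.2 on $Q^+_{1/8}$, after rescaling. By (4.5) and Lemma 4.1, the initial excess is at most $CE$. We also have
$$|Dv-\zeta'\otimes e_n|\le C|V-\zeta'\otimes\mathbf n|+C|\zeta'|\,|Dh-Dh(0)|.$$
Fix $\tau$ small, independently of $\kappa$. We obtain a structural $\theta$, a number $d\in[0,3]$ and a vector $\zeta'$ with $2c_0\le|\zeta'|\le4$, such that $|V|\le M_1-d$ on $Q_\theta^+$ and
$$\|Dv-\zeta'\otimes e_n\|_{Q_\theta^+}+\sup_{B_\theta'}|Dh-Dh(0)|\le\tfrac14E+C_2d.$$

Let $C_*=\max\{1,C_1,C_2\}$. At radius $\theta$, use the slope $\zeta'+\zeta-\zeta_0$ and the affine function $h(0)+Dh(0)\cdot y'$. By (4.6) and Lemma 4.1, the resulting excess of $w$ and $f$ is at most
$$\tfrac14E+C_*d+o(1)E\le E'.$$
Finally, $(|U|-M')_+\le\big||U|-|V|\big|$ on $Q_\theta^+$. Its averaged norm there is $o(1)E\le\kappa E/2\le\kappa E'$. ∎

## 5. A smallness criterion

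Let $\omega_G(r)$ be the supremum of the oscillation of $G$ over cylinders of radius $r$, intersected with its domain.

**Proposition 5.1.** *There is $\varepsilon_0=\varepsilon_0(n,N,\nu,L)>0$ with the following property. Let $P=(0,y_n,0)$ with $y_n>0$. Let $u$ be a solution in $Q_1^+(P)$ with $u=g$ on $Q_1(P)\cap\{y_n=0\}$. Suppose*
$$\|(|U|-1)_+\|_{Q_1^+(P)}+\|b_1\|_{L^{n+2,1}}+\|b_2\|_{L^{n,1}}+\sup|G|+\int_0^1(\omega+\omega_G)(r)\frac{dr}r\le\varepsilon_0.$$
*If $P$ is a Lebesgue point of $U$ with respect to parabolic cylinders, then $|U(P)|\le3$.*

*Proof.* *Step 1: interior scales.* We show that there is $\varepsilon_1>0$ such that the conclusion holds if $\varepsilon_0\le\varepsilon_1$ and
$$\|(|U|-2)_+\|_{Q_r(P)}\le\varepsilon_1\quad\text{for some }Q_r(P)\subset Q_1^+(P). \tag{5.1}$$

Let $r_k=2^{-k}r$ and $Q^k=Q_{r_k}(P)$. Let $v_k$ be the $f$-solution in $Q^k$ with $v_k=u$ on the parabolic boundary, and put $V_k=D_fv_k$. Test with $u-v_k$ and absorb the source term by means of $\sup_t\int|u-v_k|^2$. This gives
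$$\iint_{Q^k}(\mathcal A(U)-\mathcal A(V_k)):(U-V_k)\le Cr_k^2\iint_{Q^k}|b|^2.$$
Put $e_k=r_k\|b\|_{Q^k}$. By (2.2), for every $M\ge1$,
$$\|(|U|-M)_+-(|V_k|-M)_+\|_{Q^k}\le Ce_k.$$

Define
$$M_0=2,\qquad X_k=\|(|U|-M_k)_+\|_{Q^k},\qquad M_{k+1}=M_k+C(X_k+e_k).$$
For $C$ large, (3.1) gives $|V_k|\le M_{k+1}$ on $Q^{k+1}$. Hence $X_{k+1}\le Ce_k$. By Lemma 2.1, $X_k\to0$ and $\sup_kM_k\le2+C\varepsilon_1\le3$. Therefore $|U(P)|\le3$.

*Step 2: boundary scales.* If $y_n\ge1/4$, then (5.1) holds with $r=1/4$ for small $\varepsilon_0$. So let $y_n<1/4$. Take $\theta$ and $C_*$ from Lemma 4.2, and let $r_k=\theta^k/2$.

With any unit vector $\zeta$ and $\ell=f(0)$, the excess at radius $r_0$ is at most a structural constant $E_0\ge1$. Put
$$\bar E=\max\{E_0,6C_*+2\},\qquad c_1=\frac1{4\bar E}.$$
Fix $\kappa\le c_1/(2C_*)$, to be specified below, and take the corresponding $\varepsilon$ from Lemma 4.2. If $\varepsilon_0$ is small, then $(M_0,E_0):=(1,E_0)$ is $\kappa$-admissible at $r_0$ and $|G|\le\varepsilon$. By Lemma 2.1 we may also arrange $\sum_k\mathsf D(r_k)\le\varepsilon$.

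With $d_k$ supplied by Lemma 4.2, define inductively
$$M_{k+1}=\max\{1,\ M_k+C_*\kappa E_k-d_k\},\qquad E_{k+1}=\tfrac12E_k+C_*d_k+\mathsf D(r_{k+1})/\varepsilon.$$
Then $E_k\le\bar E$, $C_*\kappa E_k\le1$ and $\mathsf D(r_k)\le\varepsilon E_k$.

To continue the induction, it remains to check $M_k\le2$. Let $\Lambda_k=M_k+c_1E_k$, so that $\Lambda_0\le5/4$. If $M_{k+1}=1$, then $\Lambda_{k+1}\le5/4$. Otherwise, since $C_*\kappa\le c_1/2$ and $c_1C_*\le1$,
$$\Lambda_{k+1}\le\Lambda_k+c_1\mathsf D(r_{k+1})/\varepsilon.$$
Thus $\Lambda_k\le5/4+c_1<2$ for all $k$, and the induction never stops.

It follows that $\|(|U|-2)_+\|_{Q_r^+}\le C\kappa$ for all $r\le1/2$, with $C$ independent of $\kappa$. Since $Q_{y_n}(P)\subset Q^+_{2y_n}$, a sufficiently small structural choice of $\kappa$ gives (5.1) with $r=y_n$. ∎

## 6. Proof of Theorem 1.1

We work in flattened coordinates and take $\varepsilon_*=\varepsilon_0/4$. Constants now have the dependencies stated in the theorem.

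### 6.1. The estimate for regular coefficients

Suppose that $a$ is regular and that, for some $K\ge\mathcal H$,
$$a(s)\simeq\min\{s,K\}^{p-2}\qquad(s\ge1) \tag{6.1}$$
with structural constants. Let $u$ be a solution in $Q_\rho^+$ with $u=g$ on $\{y_n=0\}$. Put
$$I=\|\mathcal A(U):U\|_{1,Q_\rho^+}\ \text{ in case (a)},\qquad I=\|w/\rho\|^q_{q,Q_\rho^+}\ \text{ in case (b)}.$$
We claim that, with $C$ independent of $K$,
$$\sup_{Q^+_{\rho/2}}|U|\le C\mathcal H+CI^{1/\gamma}. \tag{6.2}$$

*Scaling.* Let $\rho/2\le\rho_1<\rho_2\le\rho$ and $r=(\rho_2-\rho_1)/2$. Let $P=(y,t)\in Q^+_{\rho_1}$ be a Lebesgue point of $U$. For $\lambda\ge T\mathcal H$ with $T\ge1$, put $\alpha=a(\lambda)$ and $\varrho=r\min\{1,\sqrt\alpha\}$. Define
$$\hat u(\hat y,\hat t)=\frac{u(y'+\varrho\hat y',\ \varrho\hat y_n,\ t+\varrho^2\hat t/\alpha)}{\lambda\varrho},\qquad \hat a(s)=\frac{a(\lambda s)}\alpha.$$
Scale $g$ in the same way, and put $\hat f=f(y'+\varrho\,\cdot)/\varrho$. If $\hat P$ corresponds to $P$, then $Q_2^+(\hat P)$ corresponds to a subset of $Q^+_{\rho_2}$.

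We have $\hat U=U/\lambda$, $\hat G=G/\lambda$ and $\hat\omega(s)=\omega(\varrho s)$. Both $b$ and $\partial_tg$ are multiplied by $\varrho/(\lambda\alpha)$, so
$$\|\hat b_1\|_{L^{n+2,1}}=\frac{\|b_1\|_{L^{n+2,1}}}{\lambda\,\alpha^{(n+1)/(n+2)}},\qquad \|\hat b_2\|_{L^{n,1}}=\frac{\|b_2\|_{L^{n,1}}}{\lambda\alpha}.$$
By (2.1) and (6.1), $\lambda\alpha\ge cT^\nu\mathcal H^{p-1}$. By the definition of $\mathcal H$, both norms are therefore at most $CT^{-\nu}$. The terms involving $\hat G$ in Proposition 5.1 are at most $C/T$. For a large structural $T$, all the data terms there sum to at most $\varepsilon_0/2$.

The energy scales as
$$J:=\iint_{Q_1^+(\hat P)}\hat{\mathcal A}(\hat U):\hat U\le\frac{C\,(\rho/r)^{n+2}}{\lambda^2\min\{1,\alpha\}^{(n+2)/2}}\,\|\mathcal A(U):U\|_{1,Q_\rho^+}. \tag{6.3}$$
If $\hat a$ is normalized, then $\|(|\hat U|-1)_+\|^2_{Q_1^+(\hat P)}\le CJ$. So Proposition 5.1 gives $|U(P)|\le3\lambda$ as soon as $J$ is below a structural threshold.

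*Qualitative boundedness.* For very large $\lambda$, the function $a$ is constant on $[\lambda,\infty)$. Then $\hat a$ is normalized, and the right side of (6.3) tends to $0$ as $\lambda\to\infty$, uniformly in $P$. Hence
$$S(\rho_1):=\operatorname*{ess\,sup}_{Q^+_{\rho_1}}|U|<\infty\qquad\text{for }\rho_1<\rho.$$

*The quantitative bound.* Now let $\rho_2\le3\rho/4$ and $\lambda\ge S(\rho_2)/6$, so that $|\hat U|\le6$. Multiply $\sigma_{\hat a}$ by a cutoff equal to $1$ on $[0,6]$ and to $0$ on $[7,\infty)$. This makes $\hat a$ normalized without changing the equation satisfied by $\hat u$.

By (6.1), $\min\{1,\alpha\}\ge c\lambda^{-(2-p)_+}$. In case (a), (6.3) becomes
$$J\le C\lambda^{-\gamma}(\rho/r)^{n+2}I.$$

In case (b) we have $q>2$. Test the rescaled equation (2.3) with $\chi^2\hat w$, where $\chi$ is a cutoff between $Q_1(\hat P)$ and $Q_2(\hat P)$. Since $|\hat U|\le6$ and $\|\hat B\|_{Q_2^+(\hat P)}\le C$,
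$$J\le C\big(X+X^2+\sup|\hat G|\big),\qquad X:=\|\hat w\|_{q,Q_2^+(\hat P)}.$$
Here $c\lambda^{p-2}\le\alpha\le C$ and $\varrho\simeq r\sqrt\alpha$. Hence
$$X^q\le C\alpha^{-(n+q)/2}\lambda^{-q}(\rho/r)^{n+2+q}I\le C\lambda^{-\gamma}(\rho/r)^{n+2+q}I.$$

In both cases, after enlarging $T$, the energy $J$ is below the threshold if $\lambda\ge C(\rho/r)^\Gamma I^{1/\gamma}$, for a structural exponent $\Gamma$. Taking the smallest $\lambda$ that meets all these requirements gives
$$S(\rho_1)\le\tfrac12S(\rho_2)+C\mathcal H+C\Big(\frac\rho{\rho_2-\rho_1}\Big)^\Gamma I^{1/\gamma}.$$
Since $S$ is bounded on $[\rho/2,3\rho/4]$, the standard iteration lemma [Gi, Ch. V, Lemma 3.1] absorbs the first term. This proves (6.2).

### 6.2. Approximation

Now let $a$ and $u$ be as in Theorem 1.1.

*Smoothing the solution.* Write (2.3) as $\partial_tw=\operatorname{div}\Sigma+B$, where $\Sigma\in L^{p'}$ is defined by $\Sigma:D\varphi=\mathcal A(U):D_f\varphi$. Extend $w$, $B$ and the tangential columns of $\Sigma$ oddly across $\{y_n=0\}$, and extend the last column evenly. The equation persists in $Q_{2\rho}$. Indeed, only the odd part of a test function contributes, and that part vanishes on $\{y_n=0\}$.

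Mollify with kernels that are even in $y_n$ and use only earlier times. This gives smooth $\psi_j,\Sigma_j,B_j$ on $\overline{Q_\rho}$ with
$$\partial_t\psi_j=\operatorname{div}\Sigma_j+B_j,\qquad \psi_j=0\text{ on }\{y_n=0\}.$$
On $Q_\rho^+$, we have $\psi_j\to w$ and $B_j\to B$ in $L^2$, and $\Psi_j:=D_f\psi_j+G\to U$ in $L^p$. Define $H_j$ by
$$\Sigma_j:D\varphi=(\mathcal A(\Psi_j)+H_j):D_f\varphi.$$
Each $H_j$ is bounded, and $H_j\to0$ in $L^{p'}$.

*Smoothing the coefficient.* Choose $K_j\ge\mathcal H+\|\Psi_j\|_{L^\infty}$ with $K_j^{p-1}\ge j(1+\|H_j\|_{L^\infty})$. There is a regular $a_j$ that satisfies (6.1) with $K=K_j$ and
$$|\mathcal A_j(\xi)-\mathcal A(\xi)|\le1/j\qquad\text{for }|\xi|\le K_j.$$
To construct it, pick $\delta\in(0,1)$ with $\delta a(\delta)\le1/(4j)$. Approximate $\sigma_a$ closely in $L^1([\delta,K_j],ds/s)$ by a function $\sigma_j\in C_c^\infty(0,2K_j)$ obeying (2.1). Then put $a_j(s)=a(1)\exp\int_1^s\sigma_j(t)\,dt/t$.

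Let $\tilde H_j=H_j+\mathcal A(\Psi_j)-\mathcal A_j(\Psi_j)$. Then $\tilde H_j\to0$ in $L^{p'}$ and $|\tilde H_j|\le K_j^{p-1}/j$.

*Convergence.* Let $u_j$ solve (1.1) in $Q_\rho^+$ with coefficient $a_j$, source $b$, and $u_j=g+\psi_j$ on the parabolic boundary. Put
$$U_j=D_fu_j,\qquad e_j=\mathcal A_j(U_j):U_j,\qquad N_j=(\mathcal A_j(U_j)-\mathcal A_j(\Psi_j)):(U_j-\Psi_j)\ge0.$$
Testing with $\varphi_j=u_j-g-\psi_j$ gives, as $j\to\infty$,
$$\sup_t\int|\varphi_j|^2+\iint N_j\le C\iint|\tilde H_j||U_j|+o(1). \tag{6.4}$$

If $|U_j|\ge T|\Psi_j|$ with $T=T(\nu)$ large, then (2.1) gives $N_j\ge(1-T^{-1}-T^{-\nu})e_j\ge e_j/2$. Otherwise $e_j\le C(1+|\Psi_j|^p)$. Thus
$$e_j\le2N_j+C(1+|\Psi_j|^p).$$
Where $|U_j|\le K_j$, we have $|U_j|^p\le C(1+e_j)$. Where $|U_j|>K_j$, we have $e_j\ge cK_j^{p-1}|U_j|\ge cj|\tilde H_j||U_j|$. So the right side of (6.4) is $o(1)(1+\iint e_j)$. We conclude that
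$$\limsup_j\iint_{Q_\rho^+}e_j\le C\iint_{Q_\rho^+}(1+|U|^p),\qquad u_j\to u\ \text{ in }L^2(Q_\rho^+).$$
Apply (6.2) to $u_j$ and use weak-$*$ lower semicontinuity. This proves (a).

For (b), we also need $u_j\to u$ in $L^q$. We have $|g+\psi_j|\le k:=\sup|g|+\sup|w|$. For $l>0$ put
$$\Phi(s)=\min\{(s-k)_+,l\}^{n-1},\qquad \Theta(\zeta)=\int_0^{|\zeta|}\Phi(s)\,ds,$$
and test the system for $u_j$ with $\nabla\Theta(u_j)$. The diffusion term is nonnegative, because $\Theta$ is convex and $a_j$ is scalar. Since $\Phi(|\zeta|)^{n/(n-1)}\le n\Theta(\zeta)$, Hölder's inequality and $l\to\infty$ give
$$\sup_t\|(|u_j|-k)_+\|_{L^n_x}\le C\|b\|_{L^1_tL^n_x}.$$
So $u_j$ is bounded in $L^n(Q_\rho^+)$, and it converges to $u$ in $L^q$ for $q<n$. Passing to the limit in (6.2) proves (b).

On interior cylinders the proof is the same, with $f=0$ and $g=0$. No reflection is needed, and only Step 1 of Proposition 5.1 is used. ∎
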